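\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\O{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\db#1{\mathbf{D}^b(#1)}
\def\coh{\operatorname{coh}}
\def\perf{\operatorname{perf}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\Der{\operatorname{Der}}
\def\Lie{\operatorname{Lie}}
\def\ad{\operatorname{ad}}
\def\HH{\operatorname{HH}}

\title{Derived equivalences of noncommutative toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
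\maketitle

\tableofcontents

\section{Introduction}

How much of a variety can be recovered from its derived category of coherent
sheaves? Bondal and Orlov \cite{BO} showed that nothing is lost when the
canonical or the anticanonical bundle is ample. Without ampleness, flops
produce equivalences between different varieties, and Kawamata \cite{Ka02}
proposed to compare derived equivalence with $K$-equivalence and to ask
whether the number of Fourier--Mukai partners is finite. For projective toric
varieties he carried out this program in full \cite{Ka13,Ka16}. Every partner
of a toric variety is toric, the partners are exactly the $K$-equivalent
models, and they are finite in number.

In this paper we solve the same problem for the noncommutative toric
deformations of these varieties. Our result goes beyond the known
reconstruction theorems for such spaces in two respects:

\begin{itemize}
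\item we make no ampleness assumption, and we allow every dimension and every
value of the deformation parameter, including roots of unity;

\item the partner is not assumed to be toric. It can be the deformation of
any projective variety with quotient singularities along any torus action.
\end{itemize}

Let us describe the setting. We work over $\C$, and an {\it orbifold} means
a projective variety with quotient singularities, regarded as a smooth
Deligne--Mumford stack with no stabilizers in codimension one. Let $T$ be a
torus with character lattice $M$, and let $\theta:\Lambda^2M\to\C^*$ be a
homomorphism. The corresponding quantum torus is the algebra spanned by
invertible monomials $z^m$, $m\in M$, with
$$z^mz^{m'}=\theta(m,m')\,z^{m'}z^m.$$
By changing the multiplication of semi-invariant functions in the same way, one
deforms any orbifold $X$ with an action of $T$ to a noncommutative space
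$X_\theta$. For toric $X$ these are the noncommutative toric varieties (see
\cite{CLS}). They include the noncommutative weighted projective spaces of
Auroux, Katzarkov and Orlov \cite{AKO}.

\begin{problem}\label{prob}
Given a toric orbifold $X$ and a parameter $\theta$, find all $Y_\eta$ for
which $\db{Y_\eta}$ is equivalent to $\db{X_\theta}$. In particular, decide to
what extent the derived category determines $\theta$.
\end{problem}

The category $\db{X_\theta}$ has a full exceptional collection whose length
and Gram matrix are independent of $\theta$. So the parameter cannot be read
off from the Euler form, from $K$-theory, or from Hochschild homology.

To state the answer, let $N$ be the lattice dual to $M$. Let $h_X:N_\R\to\R$ be
the function which is linear on each cone of the fan of $X$ and takes the value
$1$ on the primitive generators of the rays. Two toric orbifolds with torus $T$
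are $K$-equivalent through the identity of $T$ exactly when these functions
coincide. Our main result is the following.

\begin{theo}\label{thm:main}
Let $X$ be a toric orbifold with torus $T$, and let
$\theta:\Lambda^2M\to\C^*$. Let $Y$ be an orbifold with an action of a torus
$T'$ whose character lattice is $M'$, and let $\eta:\Lambda^2M'\to\C^*$. Then
$\db{X_\theta}$ and $\db{Y_\eta}$ are equivalent as $\C$-linear triangulated
categories if and only if $Y$ has a structure of toric orbifold with torus $T$
such that
\begin{itemize}
\item[{\rm (1)}] $h_Y=h_X$;
\item[{\rm (2)}] $T'$ acts on $Y$ through a homomorphism $\iota:T'\to T$, and
$\theta(m,m')=\eta(\iota^*m,\iota^*m')$ for all $m,m'\in M$.
\end{itemize}
\end{theo}

When both sides are toric, the criterion is a finite combinatorial test.

\begin{cor}\label{cor:toric}
Two noncommutative toric orbifolds $X_\theta$ and $Y_\eta$ are derived
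equivalent if and only if there is an isomorphism of their tori which carries
$h_X$ to $h_Y$ and $\theta$ to $\eta$.
\end{cor}

Here are some consequences.

\begin{itemize}
\item A noncommutative toric orbifold has only finitely many toric partners up
to isomorphism. For fixed $X$, the parameters which give a category equivalent
to $\db{X_\theta}$ form one orbit of the finite group
$\Aut(h_X)\subset\mathrm{GL}(N)$.

\item Derived equivalent noncommutative toric orbifolds have isomorphic quantum
tori. In particular they are birational.

\item If $\theta\ne1$, then $\db{X_\theta}$ is not equivalent to the derived
category of any commutative orbifold.
\end{itemize}

For $\theta=1$ and $\eta=1$ the classification is Kawamata's, and we use it in
the proof. The earlier noncommutative results known to us concern projective
spaces or assume ampleness. It is shown in \cite[\S2.5]{AKO} that the category
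of coherent sheaves on a noncommutative weighted projective plane depends only
on one scalar $q$; the converse is Corollary \ref{cor:wpp} below. Vit\'oria
\cite{Vi} studied graded Morita equivalence and birational equivalence for skew
polynomial rings and their projective spaces. Mizuno \cite{Mi} gave a version
of the Bondal--Orlov theorem for noncommutative projective schemes with ample
or antiample canonical bimodule.

The proof compares gradings. Each side of an equivalence
$\db{X_\theta}\cong\db{Y_\eta}$ gives a grading on the DG algebra of one
exceptional collection. We show that the grading coming from $X$ corresponds to
a maximal torus of automorphisms, so that the other grading can be made to
factor through it. We can then undo the twist on $Y$, which leaves an
equivalence between $\db{Y}$ and $\db{X_\beta}$ for a new parameter $\beta$.
Finally, we invert the invariant anticanonical section to show that $\beta=1$.
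The use of maximal tori to transport gradings along derived equivalences is due
to Rouquier \cite{Ro}; see also Huisgen-Zimmermann and Saor\'in \cite{HS}. The
fact that exceptional objects are equivariant appears in work of Polishchuk
\cite{Po} and Seidel \cite{Se}.

We stress that only deformations along a torus action are considered. The
theorem says nothing about the other noncommutative deformations of a toric
variety, such as the elliptic deformations of $\PP^2$.

Section \ref{sec:nc} defines the categories $\db{X_\theta}$ and states the
results of Kawamata that we need. Section \ref{sec:gr} explains the structure
of the proof and carries out the comparison of gradings. In Section
\ref{sec:par} we recover the parameter and prove Theorem \ref{thm:main}.
Section \ref{sec:ex} treats projective spaces, weighted projective planes and a
flop, and Section \ref{sec:rem} contains two further remarks.

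\section{Noncommutative toric varieties}\label{sec:nc}

\subsection{Twists of graded DG algebras}\label{ss:twist}

Let $M$ be a lattice and let $T=\Hom(M,\C^*)$. An {\it $M$-graded DG algebra}
is a DG algebra $A=\bigoplus_{m\in M}A_m$ such that each $A_m$ is a subcomplex
and $A_mA_{m'}\subset A_{m+m'}$. We call $m$ the {\it weight} of an element
$a\in A_m$ and write $|a|=m$. A grading is the same as a rational action of $T$
on $A$.

Given a bicharacter $c:M\times M\to\C^*$, the {\it twist} $A_c$ is the complex
$A$ with the product
$$a*a'=c(|a|,|a'|)\,aa'.$$
The {\it commutator} of $c$ is $\theta(m,m')=c(m,m')/c(m',m)$, and every
homomorphism $\Lambda^2M\to\C^*$ arises in this way. If the commutator is
trivial, then $c(m,m')=\gamma(m)\gamma(m')/\gamma(m+m')$ for some function
$\gamma:M\to\C^*$. Thus, up to graded isomorphism, $A_c$ depends only on
$\theta$. The same formulas twist graded DG categories, modules and bimodules.

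Write $\perf(A)$ for the category of perfect right DG modules over the
underlying ungraded algebra. An object {\it generates} $\perf(A)$ if no proper
thick subcategory contains it. A {\it graded perfect module} is a compact
object of the derived category of $M$-graded DG modules. If $P$ is graded
perfect and $Q$ is any graded module, then
\begin{equation}\label{eq:sum}
\Hom(P,Q)=\bigoplus_{m\in M}\Hom_{\rm gr}(P,Q\langle m\rangle),
\end{equation}
where $\langle m\rangle$ is the shift of weights. In particular the derived
endomorphism algebra $\RHom(P,P)$ has a natural $M$-graded model.

\begin{lemma}\label{l:twist}
Let $P$ be a graded perfect $A$-module. Then $P_c$ is a graded perfect
$A_c$-module, and $\RHom(P_c,P_c)\cong\RHom(P,P)_c$. Moreover, $P$ generates
$\perf(A)$ if and only if $P_c$ generates $\perf(A_c)$.
\end{lemma}

\begin{proof}
Twisting is an isomorphism between the categories of graded DG modules over $A$
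and over $A_c$. It preserves quasi-isomorphisms and commutes with the shifts
$\langle m\rangle$ up to isomorphism. To a homogeneous $A$-linear map $f$ we
attach the map $f_c(p)=c(|f|,|p|)f(p)$. It is $A_c$-linear, and
$g_cf_c=c(|g|,|f|)(gf)_c$. This proves the first assertion.

If $P$ generates $\perf(A)$, then by (\ref{eq:sum}) a graded module which is
right orthogonal to all $P\langle m\rangle[k]$ is acyclic. Hence the modules
$P\langle m\rangle$ generate the graded perfect modules. Conversely, if they do
so, then $P$ generates $A$. This reformulation is invariant under twisting.
\end{proof}

We say that $A'$ is {\it graded Morita equivalent} to $A$ if it is
quasi-isomorphic, as a graded DG algebra, to $\RHom(P,P)$ for some graded
perfect generator $P$ of $\perf(A)$. By Lemma \ref{l:twist} this relation is
preserved by twisting. Each $t\in T$ acts on $\perf(A)$ by an autoequivalence
$t_*$, and a graded Morita equivalence commutes with these up to isomorphism.

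Now let $Y$ be an orbifold with an action of $T$. The category
$\db{Y}=\db{\coh Y}$ is generated by an equivariant vector bundle $G$. For
example, one can take
$$G=\bigoplus_{0\le a\le a_0}\ \bigoplus_{0\le b\le\dim Y}
(\Omega^1_Y)^{\otimes a}\otimes\cL^b,$$
where $\cL$ is a linearized very ample line bundle on the coarse space, and
$a_0$ is so large that every irreducible representation of every stabilizer
occurs. The \v{C}ech complex of an invariant affine covering of the coarse
space gives an $M$-graded model $A_Y$ of $\RHom(G,G)$. It has finite
dimensional cohomology and is unique up to graded Morita equivalence. Under
$\perf(A_Y)\cong\db{Y}$ the functors $t_*$ are given by the action of $T$ on
$Y$.

\begin{defi}\label{def:twist}
For $\theta:\Lambda^2M\to\C^*$ we put $\db{Y_\theta}=\perf((A_Y)_c)$, where $c$
is any bicharacter with commutator $\theta$.
\end{defi}

\subsection{Coherent sheaves on $X_\theta$}

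For toric orbifolds, Definition \ref{def:twist} agrees with the usual one. Let
$X$ be given by a projective simplicial fan with primitive ray generators
$v_1,\dots,v_l\in N$. The map $m\mapsto(\langle m,v_i\rangle)_i$ embeds $M$ in
$L=\Z^l$. The Cox ring $S=\C[x_1,\dots,x_l]$ is graded by $L$, and its
irrelevant ideal is generated by the monomials
$x_\sigma=\prod_{v_i\notin\sigma}x_i$, where $\sigma$ runs over the maximal
cones.

Since $\C^*$ is divisible, $c$ extends to a bicharacter of $L$. The twist $S_c$
is a skew polynomial ring, hence noetherian and of finite global dimension. Let
$\coh X_\theta$ be the category of finitely generated $L/M$-graded right
$S_c$-modules, modulo those annihilated by a power of the irrelevant ideal.

\begin{prop}\label{prop:cox}
There is an equivalence $\db{\coh X_\theta}\cong\db{X_\theta}$.
\end{prop}

\begin{proof}
For $u\in L$ let $\O(u)$ be the image of the shifted module $S_c(u)$. These
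objects generate $\db{\coh X_\theta}$, because $S_c$ has finite global
dimension. The monomials are normal elements of $S_c$, so localization at them
is exact. As in the commutative case, the complexes $\RHom(\O(u),\O(u'))$ and
their compositions are therefore computed by the \v{C}ech complex formed from
the rings $S_c[x_\sigma^{-1}]$. This is the twist by $c$ of the $L$-graded
\v{C}ech algebra of $S$.

A cochain $f$ from $\O(u)$ to $\O(u')$ has weight $m\in M$ if its degree in $L$
is $u'-u+m$. Put $\gamma(f)=c(u'-u+m,u)/c(u',m)$. If $g$ goes from $\O(u')$ to
$\O(u'')$ and has weight $m'$, then
$$c(u''-u'+m',\,u'-u+m)=c(m',m)\,\frac{\gamma(g)\gamma(f)}{\gamma(gf)}.$$
After rescaling by $\gamma$, the DG category of the objects $\O(u)$ on
$X_\theta$ thus becomes the twist by $c|_{M\times M}$ of the $M$-graded DG
category of the line bundles $\O(u)$ on $X$. A finite sum of these line bundles
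generates $\db{X}$. By Lemma \ref{l:twist}, which holds equally for DG
categories, the same sum generates $\db{\coh X_\theta}$, and its endomorphism
algebra is $(A_X)_c$.
\end{proof}

The bounded derived category of an abelian category has a unique DG enhancement
\cite{CNS}. By Proposition \ref{prop:cox}, if $X$ is toric and $\db{X_\theta}$
is equivalent to $\perf(A')$ as a triangulated category, then $A'$ and
$(A_X)_c$ are Morita equivalent as DG algebras. From now on all equivalences
are understood in this sense.

\subsection{Kernels and Hochschild cohomology}

Let $U$ be an open substack of an orbifold of dimension $d$. DG functors on
$\db{U}$ are represented by kernels \cite{To,BFN}. The identity has kernel
$\Delta_*\O$, and when $U$ is proper the Serre functor has kernel
$\Delta_*\omega[d]$.

\begin{lemma}\label{l:hh}
For a line bundle $\cL$ on $U$ we have
$\Hom(\Delta_*\cL,\Delta_*\O)=H^0(U,\cL^{-1})$. There is an exact sequence
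$$0\to H^1(U,\O)\to\HH^1(U)\to H^0(U,T_U),$$
compatible with the automorphisms of $U$.
\end{lemma}

\begin{proof}
We must compute $\Ext^i_U(\Delta^*\Delta_*\cL,\O)$ for $i\le1$. The complex
$\Delta^*\Delta_*\cL$ lies in nonpositive degrees and splits according to the
components of the inertia stack. The summands for the non-identity components
are supported in codimension at least two, so they do not contribute for
$i\le1$. The remaining summand has cohomology sheaves $\cL$ in degree $0$ and
$\cL\otimes\Omega^1_U$ in degree $-1$.
\end{proof}

\subsection{The commutative case}

We will use Kawamata's results in the following form.

\begin{theo}[Kawamata]\label{thm:kaw}
Let $X$ be a toric orbifold with torus $T$.
\begin{itemize}
\item[{\rm (a)}] The category $\db{X}$ has a full exceptional collection.
\item[{\rm (b)}] If $Y$ is a toric orbifold with torus $T$ and $h_Y=h_X$, then
there is a $T$-equivariant Fourier--Mukai equivalence $\db{X}\cong\db{Y}$.
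\item[{\rm (c)}] Let $Y$ be any orbifold and let $\Psi:\db{X}\to\db{Y}$ be an
equivalence. Then $Y$ has a structure of toric orbifold with torus $T$ such
that $h_Y=h_X$ and, for a general point $x\in T$, the object $\Psi(\O_x)$ is
supported at $x$.
\end{itemize}
\end{theo}

Part (a) is proved in \cite{Ka06,Ka13}. Part (c) is \cite[Theorem 5]{Ka13}; the
$K$-equivalence and the description of the support are obtained in the course
of its proof.

For (b), subdivide each of the two fans at the ray generators of the other.
These generators satisfy $h_X=h_Y=1$, so each star subdivision is a crepant
divisorial extraction. The two resulting orbifolds are $K$-equivalent and
isomorphic in codimension one, so they are connected by toric flops
\cite[Theorem 5]{Ka16}. Each of these steps induces an equivalence
\cite[Theorem 1]{Ka16}. It is given by pull-back and push-forward through a
toric stack \cite[Theorem 4.2]{Ka05}, and hence is equivariant.

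\section{Gradings on exceptional collections}\label{sec:gr}

\subsection{Structure of the proof of Theorem \ref{thm:main}}

The sufficiency of the conditions in Theorem \ref{thm:main} follows by twisting
the equivalence of Theorem \ref{thm:kaw}(b). The difficulty with necessity is
that an arbitrary equivalence need not respect the torus actions, so it cannot
be untwisted. The next statement removes this difficulty. Note that a
homomorphism $M\to M'$ turns any $M$-graded algebra into an $M'$-graded one.

\begin{theo}\label{thm:univ}
Let $X$ be a toric orbifold and let $c$ be a bicharacter of $M$. Let $A'$ be an
$M'$-graded DG algebra which is Morita equivalent to $(A_X)_c$ when the
gradings are forgotten. Then there is a homomorphism $\iota^*:M\to M'$ for
which $A'$ and $(A_X)_c$ are graded Morita equivalent as $M'$-graded algebras.
\end{theo}

This reduces the problem to the case in which one of the two sides is
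commutative. That case is settled by the following result.

\begin{theo}\label{thm:comm}
Let $X$ be a toric orbifold and let $\beta:\Lambda^2M\to\C^*$. If
$\db{X_\beta}\cong\db{Y}$ for some orbifold $Y$, then $\beta=1$.
\end{theo}

We prove Theorem \ref{thm:univ} in the rest of this section. Exceptional
objects can always be graded (Lemma \ref{l:rigid}). So both gradings appear on
one finite dimensional DG algebra (Lemma \ref{l:min}), where they define two
tori of automorphisms. One of these tori is maximal up to inner automorphisms
(Lemma \ref{l:max}), and the conjugacy of maximal tori finishes the argument.
Theorem \ref{thm:comm} is proved in Section \ref{sec:par}.

\subsection{Exceptional objects}

The following lemma is the analogue for DG algebras of \cite[Lemma 2.2]{Po};
compare also \cite{Se}.

\begin{lemma}\label{l:rigid}
Let $A$ be an $M$-graded DG algebra with finite dimensional cohomology. Every
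exceptional object $E$ of $\perf(A)$ is isomorphic to a graded perfect module.
\end{lemma}

\begin{proof}
Extend scalars along the coaction $A\to A\otimes\O(T)$. This gives a perfect
$A\otimes\O(T)$-module $\mathcal E$ whose fibre at $t$ is $t_*E$. The complex
$$H=\RHom_{A\otimes\O(T)}(E\otimes\O(T),\mathcal E)$$
is perfect over $\O(T)$, and so is the cone of the evaluation map
$E\otimes H\to\mathcal E$. At $t=1$ the fibre of $H$ is $\C$ and the fibre of
the cone is zero. Hence $t_*E\cong E$ for all $t$ in a neighbourhood of $1$.
The elements with this property form a subgroup, so they fill the whole of $T$.
It follows that $H$ is a line bundle on $T$ and that evaluation is an
isomorphism.

Line bundles on $T$ are trivial, so we obtain an isomorphism
$\psi:E\otimes\O(T)\to\mathcal E$. Normalize it to be the identity at $t=1$.
The failure of the cocycle condition for $\psi$ is an invertible function on
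$T\times T$ which equals $1$ on $T\times1$ and on $1\times T$. An invertible
function on a torus is a scalar multiple of a character, so this function is
$1$.

By flat descent, the derived $\infty$-category of graded $A$-modules is the
limit of the cosimplicial diagram of the derived categories of
$A\otimes\O(T^k)$, $k\ge0$. The modules $E\otimes\O(T^k)$ have no
self-extensions of negative degree, so their spaces of automorphisms are
discrete. Therefore the cocycle $\psi$ is a complete descent datum, and it
defines a graded module $\tilde E$ with underlying module $E$. Finally,
$\Hom_{\rm gr}(\tilde E,-)$ is a direct summand of $\Hom(E,-)$, so $\tilde E$
is compact.
\end{proof}

\subsection{Minimal algebras}

Let $R=\C e_1\oplus\dots\oplus\C e_r$, where the $e_i$ are orthogonal
idempotents.

\begin{defi}
A {\sf minimal algebra} is a DG algebra of the form $A=T_R(V)$, where
$V=\bigoplus_{i<j}e_jVe_i$ is a finite dimensional $\Z$-graded $R$-bimodule and
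the differential is $R$-linear and satisfies $d(V)\subset A_+^2$. Here $A_+$ is
the ideal generated by $V$.
\end{defi}

A minimal algebra is finite dimensional. So the group $\Aut_R(A)$ of its DG
automorphisms which fix $R$ pointwise is a linear algebraic group.

\begin{lemma}\label{l:min}
Let $E_1,\dots,E_r$ be an exceptional collection in a DG category, and let
$E=\bigoplus E_i$. Then $\RHom(E,E)$ is quasi-isomorphic over $R$ to a minimal
algebra, which is unique up to isomorphism over $R$. If the $E_i$ are graded
perfect modules over an $M$-graded algebra, then the minimal algebra and the
quasi-isomorphism can be chosen to be $M$-graded, with $V$ a graded subspace.
\end{lemma}

\begin{proof}
We construct $e_jVe_i$ by induction on $j-i$. Once the smaller differences have
been treated, we have a complex $e_jA_+^2e_i$ and a map from it to
$\RHom(E_i,E_j)$. Let $e_jVe_i$ be the cohomology of the cone of this map. A
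choice of representing cocycles defines both the differential on $e_jVe_i$ and
its map to $\RHom(E_i,E_j)$, and it makes $e_jAe_i\to\RHom(E_i,E_j)$ a
quasi-isomorphism. In the graded case we choose homogeneous cocycles.

Minimal algebras are cofibrant over $R$. So two quasi-isomorphic ones are
related by an actual quasi-isomorphism $A\to A'$. Suppose that it is bijective
for all differences smaller than $j-i$. Then it is bijective on $e_jA_+^2e_i$,
and hence it is a quasi-isomorphism on $e_j(A_+/A_+^2)e_i$. The differential of
this quotient is zero, so the map is bijective on $e_jAe_i$.
\end{proof}

Conjugation by $R^\times=(\C^*)^r$ defines a central torus $D\subset\Aut_R(A)$.
The kernel of $R^\times\to D$ consists of those $(\lambda_i)$ for which
$\lambda_i=\lambda_j$ whenever $e_jAe_i\ne0$. This is a subtorus, so the
surjection $R^\times\to D$ splits.

\subsection{The maximal torus}

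Let $X$ be a toric orbifold of dimension $n$. By Theorem \ref{thm:kaw}(a) and
Lemmas \ref{l:rigid} and \ref{l:min}, the algebra $A_X$ is graded Morita
equivalent to an $M$-graded minimal algebra $A$. Every twist $A_c$ is again
minimal.

\begin{lemma}\label{l:max}
For every bicharacter $c$, the map $T\times D\to\Aut_R(A_c)$ is an isomorphism
onto a maximal torus.
\end{lemma}

\begin{proof}
The groups $T$ and $D$ act on $A$ and on $A_c$ by the same linear maps. A torus
which contains the image of $T$ preserves weights. A linear map which preserves
weights is an automorphism of $A_c$ if and only if it is an automorphism of
$A$. We may therefore assume that $c=1$.

If $t\in T$ acts on $A$ as an element of $D$, then $t_*$ is isomorphic to the
identity of $\db{X}$. It then fixes the points of the open orbit, so $t=1$.
Thus $T\times D$ embeds in $\Aut_R(A)$.

Let $H\subset\Aut_R(A)$ be a torus containing $T\times D$. We compute
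Hochschild cohomology from the bimodule resolution
$$0\to A\otimes_RV\otimes_RA\to A\otimes_RA\to A\to0.$$
Since $\bigoplus_ie_iAe_i=R$, it gives
$$\HH^1(A)=H^0(\Der_R(A))/\ad(R),$$
where $\Der_R(A)$ is the complex of $R$-linear derivations. An element $\xi$ of
$\Lie H$ is a closed derivation of degree $0$ which commutes with $T$. So we
get a linear map
\begin{equation}\label{eq:lie}
\Lie H\to\HH^1(A)^T.
\end{equation}

We claim that the kernel of (\ref{eq:lie}) is $\Lie D$. Suppose that
$\xi=\ad(\rho)+[d,\zeta]$, with $\rho\in R$ and $\zeta\in\Der_R(A)$ of degree
$-1$. The derivation $\zeta$ preserves $A_+$ and $A_+^2$, while $d$ acts by
zero on $A_+/A_+^2$. Hence $\xi-\ad(\rho)$ acts by zero on $A_+/A_+^2$, and so
it is nilpotent on $A$. It also lies in $\Lie H$, so it is diagonalizable.
Therefore $\xi=\ad(\rho)$.

On the other hand, $H^1(X,\O)=0$. So Lemma \ref{l:hh} embeds
$\HH^1(A)^T=\HH^1(X)^T$ in the space of $T$-invariant vector fields on $X$.
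Such a field is determined by its value at one point of the open orbit. It
follows that $\dim H\le n+\dim D$, and $H=T\times D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Put $B=A_c$ and $T'=\Hom(M',\C^*)$. The modules $e_iB$ form a full exceptional
collection in $\perf(B)$. Let $E'_1,\dots,E'_r$ be its image in $\perf(A')$. By
Lemma \ref{l:rigid} we may take the $E'_i$ to be graded perfect modules. By
Lemma \ref{l:min} their endomorphism algebra has an $M'$-graded minimal model,
and this model is isomorphic to $B$ over $R$. We have thus obtained a
homomorphism
$$\varrho:T'\to\Aut_R(B)$$
such that $B$, with the $M'$-grading defined by $\varrho$, is graded Morita
equivalent to $A'$.

This property is unchanged if we conjugate $\varrho$ in $\Aut_R(B)$. Every
torus in a linear algebraic group is conjugate to a subtorus of a given maximal
torus. By Lemma \ref{l:max} we may therefore assume that
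$\varrho=(\iota,\delta)$, with $\iota:T'\to T$ and $\delta:T'\to D$.

Lift $\delta$ to a homomorphism $T'\to R^\times$, that is, to characters
$u_1,\dots,u_r\in M'$. An element of $e_jBe_i$ of weight $m\in M$ then has
$M'$-weight $\iota^*m+u_j-u_i$. Shifting the weights of the modules $E'_i$
removes the term $u_j-u_i$, and their sum remains a graded perfect generator.
The $M'$-grading of $B$ is now the one induced by $\iota^*$.
\end{proof}

\section{The deformation parameter}\label{sec:par}

\subsection{The anticanonical section}

Let $X$ be a toric orbifold of dimension $n$, let $G$ be an equivariant
generator, and write $A=A_X$. Fix a bicharacter $b$ of $M$ with commutator
$\beta$, and let $Q=\C[M]_b$ be the quantum torus. We first obtain $Q$ from the
category $\db{X_\beta}=\perf(A_b)$ and a natural transformation. Recall that
the Serre functor of $\perf(A_b)$ is given by the dual bimodule $(A_b)^*$.

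\begin{lemma}\label{l:open}
There is a morphism $\sigma:(A_b)^*[-n]\to A_b$ in the derived category of
$A_b$-bimodules with the following property. The quotient of $\perf(A_b)$ by
the thick subcategory generated by the cone of $\sigma$ is equivalent, after
idempotent completion, to $\perf(Q)$.
\end{lemma}

\begin{proof}
The wedge product of a basis of $\Lie T$ is a $T$-invariant section $s$ of
$\omega_X^{-1}$. Its zero divisor is the toric boundary $\partial X$. By
equivariant Serre duality, the graded dual $A^*$ is isomorphic to
$\RHom(G,G\otimes\omega_X[n])$ as a graded bimodule. So $s$ gives a morphism of
graded bimodules $A^*[-n]\to A$, whose cone is the graded perfect module
$C=G\otimes\O_{\partial X}$.

Twist this morphism by $b$. For homogeneous $a,a'\in A$ and $f\in A^*$, the
product of $a$, $f$ and $a'$ in $(A^*)_b$ equals their product in $(A_b)^*$
multiplied by
$$\frac{b(w,w)}{b(|f|,|f|)},\qquad w=|a|+|f|+|a'|.$$
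Hence $f\mapsto b(|f|,|f|)^{-1}f$ is an isomorphism of bimodules
$(A^*)_b\to(A_b)^*$. This defines $\sigma$, and its cone is $C_b$.

The object $C$ generates the subcategory of $\db{X}$ of complexes supported on
$\partial X$, and the quotient by this subcategory is $\db{T}$. Consider the
graded DG category with the three objects $G$, $\O_X$ and $C$. Form its
Drinfeld quotient \cite{Dr} by $C$, giving weight $0$ to the contracting
homotopy. In this quotient the endomorphisms of $\O_X$ have cohomology $\C[M]$.
Moreover $G$ is isomorphic, by maps of weight $0$, to a sum of copies of
$\O_X$, since equivariant bundles on $T$ are equivariantly trivial.

The Drinfeld quotient freely adjoins a morphism of weight $0$, so it commutes
with twisting. Consequently the quotient of $\perf(A_b)$ by $C_b$ is generated
by the twist of $\O_X$. The endomorphism algebra of this generator has
cohomology $\C[M]_b=Q$, concentrated in degree $0$.
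\end{proof}

\subsection{Quantum tori and commutative spaces}

\begin{lemma}\label{l:torus}
Let $U$ be a nonempty open substack of an orbifold. If $\db{U}\cong\perf(Q)$,
then $Q$ is commutative.
\end{lemma}

\begin{proof}
Let $P\in\db{U}$ correspond to the free module $Q$. Since $P$ is a generator,
the total cohomology of its fibre at a point with trivial stabilizer has finite
dimension $k>0$. The monomials of $Q$ act on this space by invertible
operators. Taking determinants in their commutation relations gives
$\beta^k=1$. So the monomials with exponents in $kM$ are central, and $Q$ is a
finite module over its centre $Z$. Let $K$ be the fraction field of $Z$. As $Q$
is a domain, $Q_K=Q\otimes_ZK$ is a division algebra.

By Lemma \ref{l:hh} we have $H^0(U,\O)=\HH^0(U)\cong\HH^0(Q)=Z$, and this
isomorphism is compatible with the actions on objects. Let $F\in\perf(Q)$
correspond to $\O_U$. Then the natural map $Z\to\End(F)$ is an isomorphism, and
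so $\End(F\otimes_ZK)=K$. But $F\otimes_ZK$ is a sum of shifts of $Q_K$, so its
endomorphism ring is a product of matrix algebras over $Q_K$. This forces
$Q_K=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Let $d=\dim Y$. An equivalence $\db{X_\beta}\cong\db{Y}$ carries the morphism
$\sigma$ of Lemma \ref{l:open} to a morphism of kernels
$$s_Y:\Delta_*\omega_Y[d-n]\to\Delta_*\O_Y.$$
The natural transformation defined by $\sigma$ becomes invertible in a nonzero
quotient category, so none of its powers vanishes. The $k$-th power of $s_Y$
lies in
$$\Ext^{k(n-d)}_{Y\times Y}(\Delta_*\omega_Y^k,\Delta_*\O_Y).$$
If $d\ne n$, this group is zero for large $k$, because $k(n-d)$ is negative or
greater than $2d$. Hence $d=n$.

By Lemma \ref{l:hh}, $s_Y$ is now a nonzero section of $\omega_Y^{-1}$. Let $U$
be the complement of its zero divisor. The cone of $s_Y$ on a generator of
$\db{Y}$ generates the complexes supported on this divisor. So Lemma
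\ref{l:open} gives $\db{U}\cong\perf(Q)$, and Lemma \ref{l:torus} gives
$\beta=1$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose bicharacters $c$ of $M$ and $c'$ of $M'$ with commutators $\theta$ and
$\eta$.

Suppose first that (1) and (2) hold. The equivalence of Theorem
\ref{thm:kaw}(b) takes a $T$-equivariant generator to a $T$-equivariant
generator. So $A_X$ and $A_Y$ are graded Morita equivalent as $M$-graded
algebras, and by Lemma \ref{l:twist} so are their twists by $c$. By (2), the
$M'$-grading of $A_Y$ is induced by $\iota^*$, and the pull-back of $c'$ to $M$
has commutator $\theta$. Thus $(A_Y)_{c'}\cong(A_Y)_c$, and
$\db{Y_\eta}\cong\db{X_\theta}$.

Conversely, suppose that $\db{X_\theta}\cong\db{Y_\eta}$. Theorem
\ref{thm:univ} gives a homomorphism $\iota:T'\to T$ for which $(A_Y)_{c'}$ and
$(A_X)_c$ are graded Morita equivalent as $M'$-graded algebras. Twist both by
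the inverse of $c'$. We obtain an $M'$-graded Morita equivalence between $A_Y$
and $(A_X)_b$, where
$$b(m,m')=c(m,m')\,c'(\iota^*m,\iota^*m')^{-1}.$$
By Theorem \ref{thm:comm} the commutator of $b$ is trivial. This is the
identity $\theta(m,m')=\eta(\iota^*m,\iota^*m')$.

It also follows that $(A_X)_b\cong A_X$ as graded algebras. So we have an
equivalence $\Psi:\db{X}\to\db{Y}$ such that
\begin{equation}\label{eq:equiv}
\Psi\circ\iota(t)_*\cong t_*\circ\Psi\qquad\text{for all }t\in T'.
\end{equation}
Give $Y$ the toric structure of Theorem \ref{thm:kaw}(c), so that (1) holds.
Fix $t\in T'$, apply (\ref{eq:equiv}) to $\O_x$ for a general $x\in T$, and
compare supports. We find that $t$ and $\iota(t)$ act in the same way on a
dense open subset of $Y$, and hence on all of $Y$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
The condition is sufficient by Theorem \ref{thm:main}. For necessity, note that
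$T'$ acts faithfully on $Y$, so the homomorphism $\iota$ of Theorem
\ref{thm:main} is injective. Both tori have dimension $\dim Y$, so $\iota$ is
an isomorphism, and it identifies the two fans of $Y$.
\end{proof}

The consequences listed in the introduction follow at once. The set $\{h_X=1\}$
is compact, so it contains finitely many lattice points. Hence only finitely
many fans have the function $h_X$, and the group $\Aut(h_X)$ is finite. The
quantum torus depends only on the pair $(M,\theta)$. The last consequence is
Theorem \ref{thm:comm}.

\section{Examples}\label{sec:ex}

\subsection{Projective spaces and weighted projective planes}

If $-K_X$ is ample, the maximal cones of the fan are the maximal domains of
linearity of $h_X$. So for two toric Fano orbifolds, the isomorphism in
Corollary \ref{cor:toric} is an isomorphism of fans.

Let $\PP^n_{\mathbf q}$ be the space defined by the relations
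$x_ix_j=q_{ij}x_jx_i$, $0\le i,j\le n$. The automorphisms of the fan of $\PP^n$
are the permutations of the coordinates. If $\epsilon_0,\dots,\epsilon_n$ is
the standard basis of $L$, then $\Lambda^2M$ is spanned by the elements
$(\epsilon_i-\epsilon_j)\wedge(\epsilon_j-\epsilon_k)$, and $\theta$ takes the
values $q_{ij}q_{jk}q_{ki}$ on them.

\begin{cor}
The spaces $\PP^n_{\mathbf q}$ and $\PP^n_{\mathbf q'}$ are derived equivalent
if and only if, after a permutation of the coordinates,
$q_{ij}q_{jk}q_{ki}=q'_{ij}q'_{jk}q'_{ki}$ for all $i,j,k$.
\end{cor}

Next let $a_0,a_1,a_2$ be pairwise coprime positive integers, and let
$X=\PP(a_0,a_1,a_2)$. The group $\Lambda^2M$ is generated by
$a_2\,\epsilon_0\wedge\epsilon_1+a_0\,\epsilon_1\wedge\epsilon_2
+a_1\,\epsilon_2\wedge\epsilon_0$. So the parameter is the single number
$$q=q_{01}^{a_2}\,q_{12}^{a_0}\,q_{20}^{a_1}.$$
The automorphisms of the fan are the permutations which preserve the weights,
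and they act on $\Lambda^2M$ by their sign.

\begin{cor}\label{cor:wpp}
The planes $\PP(a_0,a_1,a_2)_q$ and $\PP(a_0,a_1,a_2)_{q'}$ are derived
equivalent if and only if either $q'=q$, or $q'=q^{-1}$ and two of the weights
are equal.
\end{cor}

\subsection{A flop}

Outside the Fano case the automorphisms of the fan do not suffice, even for a
fixed smooth $X$. In $N=\Z^3$ consider the vectors
$$v_0=(0,0,-1),\quad v_1=(1,0,0),\quad v_2=(0,1,0),\quad
v_3=(-1,0,1),\quad v_4=(0,-1,1).$$
Their convex hull is a pyramid over the parallelogram $v_1v_2v_3v_4$. Cut this
parallelogram along the diagonal $v_1v_3$. The cones over the resulting faces
define a smooth projective threefold $X$, a small resolution of the nodal
quadric in $\PP^4$.

The exchange $g$ of the first two coordinates preserves the pyramid, and hence
$h_X$, but it exchanges the two diagonals. By Corollary \ref{cor:toric} we have
$\db{X_\theta}\cong\db{X_{g\theta}}$ for all $\theta$. On the other hand,
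$\Aut(h_X)$ does not contain $-1$, so it acts faithfully on $\Lambda^2M$. Hence
for general $\theta$ no automorphism of the fan carries $\theta$ to $g\theta$.

\section{Further remarks}\label{sec:rem}

\subsection{Opposite categories}

Passing from an equivariant generator to its dual shows that $A_X^{\rm op}$ is
graded Morita equivalent to $A_X$. The opposite of a twist is the twist of the
opposite algebra by the transposed bicharacter. Therefore
$$\db{X_\theta}^{\rm op}\cong\db{X_{\theta^{-1}}}.$$
By Corollary \ref{cor:toric}, $\db{X_\theta}$ is equivalent to its opposite if
and only if $\theta^{-1}$ lies in the $\Aut(h_X)$-orbit of $\theta$. For
$\PP(1,2,3)_q$, for example, this happens only when $q=\pm1$.

\subsection{Categories of vanishing cycles}

It is proved in \cite{AKO} that $\db{\PP(a_0,a_1,a_2)_q}$ is the derived
category of vanishing cycles of the function $x_0+x_1+x_2$ on the surface
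$x_0^{a_0}x_1^{a_1}x_2^{a_2}=1$. There $q$ is the exponential of a period of
the complexified K\"ahler class. For pairwise coprime weights, Corollary
\ref{cor:wpp} shows that the category of vanishing cycles, as an abstract
$\C$-linear triangulated category, determines this exponential. The only
ambiguity is the inversion which comes from exchanging two coordinates of equal
weight.

\end{document}
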